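\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\body}{body}
\DeclareMathOperator{\tail}{tail}

\title{On extensions of free groups which are onto\\ under every homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolodner found a subgroup $K$ of a free group $F$ with a proper free factor whose core graph maps onto that of $K$, and continues to do so after any homomorphism from $F$ to a free group is applied. We show that a finitely generated non-cyclic subgroup $K$ has such a free factor exactly when $K^{\ab}\to F^{\ab}$ is not injective, and we determine all its possible ranks. We also give an algorithm which decides whether a given extension is onto under every homomorphism.
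\end{abstract}

\section{Introduction}

This paper concerns morphisms of core graphs which stay surjective under all homomorphisms of the ambient free group (the definitions are in \S\ref{sec:prelim}). Let $H\le K\le F_Y$. If $K$ is algebraic over $H$, then the core graph of $H$ maps onto that of $K$ in every basis of $F_Y$. Miasnikov, Ventura and Weil \cite{MVW} conjectured the converse. Parzanchevski and Puder \cite{PP} refuted it for $|Y|=2$ and proposed two revised versions, and Kolodner disproved both of them with one example.

\begin{thm}[{\cite[Theorem 1.4]{K1}}]\label{thm:K}
Let $H=\langle b^2aba^{-1}\rangle$, a proper free factor of $K=\langle b,aba^{-1}\rangle$. Then $\Gamma_X(\varphi(H))\to\Gamma_X(\varphi(K))$ is onto for every $\varphi\colon F_{\{a,b\}}\to F_X$ which kills neither $a$ nor $b$.
\end{thm}

Mijares and Ventura \cite{MV} then studied the extensions which are onto in every basis of $F_Y$, or of every free extension of $F_Y$, under the names \emph{onto} and \emph{fully onto}. Further classes of extensions appear in \cite{K2}. Theorem \ref{thm:K} establishes a stronger property, since $\varphi$ need not be injective, and this is the property we study.

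\begin{defn}
An extension $H\le K\le F_Y$ is \emph{universally onto} if $\Gamma_X(\varphi(H))\to\Gamma_X(\varphi(K))$ is onto for every set $X$ and every homomorphism $\varphi\colon F_Y\to F_X$.
\end{defn}

Here $\varphi$ may kill generators, which makes the notion independent of the basis $Y$. Kolodner's extension is universally onto (Remark \ref{rem:K}), and universally onto extensions are fully onto. Our main theorem finds all the finitely generated subgroups which can take the place of $\langle b,aba^{-1}\rangle$, and says how small the free factor can be.

\begin{thm}\label{thm:main}
Let $K\le F_Y$ have finite rank $k\ge1$, and let $d$ be the rank of the image of $K$ in $F_Y^{\ab}$.
\begin{enumerate}
\item There is a free factor $H$ of $K$ of rank $r$ such that $H\le K$ is universally onto if and only if
\[
\max(d,1)\le r\le k .
\]
For every such $r<k$ these free factors form infinitely many $K$-conjugacy classes.
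\item If $d=k$, then an extension $H\le K$ is universally onto if and only if the image of $H$ in $K^{\ab}$ has finite index.
\end{enumerate}
In particular, $K$ is a universally onto, non-algebraic extension of some subgroup if and only if $K$ is not cyclic and $K^{\ab}\to F_Y^{\ab}$ is not injective.
\end{thm}

Thus every subgroup of finite rank greater than $|Y|$ yields a counterexample to the conjectures above, in the strong form of Theorem \ref{thm:K}. When $d\le1$ a single primitive element of $K$ suffices, however large $k$ is. This applies to $\langle b,aba^{-1},\dots,a^{k-1}ba^{1-k}\rangle$ and to all non-trivial finitely generated subgroups of $[F_Y,F_Y]$. The free factors are explicit: for instance, $\langle(c^{12}[a,b])^2c\rangle\le\langle c,[a,b]\rangle$ is universally onto.

When $d<k$ we do not have an algebraic description of all the subgroups $H$ which work, but we can recognize them. The splitting procedure by which Theorem \ref{thm:K} was proved need not terminate. Kolodner asked whether his \emph{surjectivity problem} (Definition \ref{def:problem}) is decidable when the graph of $H$ has a property called stencil finiteness \cite[\S6, Question 2]{K1}. No such hypothesis is needed.

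\begin{thm}\label{thm:decide}
There is an algorithm which, given finitely generated $H\le K\le F_Y$, decides whether $H\le K$ is universally onto. The surjectivity problem is also decidable, for all finitely generated $H\le K$ and all sets of restrictions.
\end{thm}

Theorem \ref{thm:main} is proved in \S\S\ref{sec:two}--\ref{sec:examples}. The word $t^2x$, which underlies Kolodner's example, can miss an edge of the graph of $\langle t,x\rangle$ only if $x^{-n}t$ is nearly periodic, and a nearly periodic word is not a product of few commutators. Theorem \ref{thm:decide} is proved independently in \S\S\ref{sec:systems}--\ref{sec:decide}, by bounding the length of a shortest homomorphism which destroys surjectivity. For this we adapt methods from the theory of word equations \cite{KP,PR,Pl,DGH} to paths in a graph whose labels are themselves unknown.

\section{Preliminaries}\label{sec:prelim}

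We use the standard theory of core graphs \cite{St,KM}, with the notation of \cite{K1}. From now on $Y$ is finite and $X$ is a fixed countably infinite set; for finitely generated subgroups this loses no generality. Elements of $F_X$ are identified with reduced words. The length of $w$ is $|w|$, and $u\cdot v$ denotes a product without cancellation.

\begin{defn}[Core graphs]
Edges of a graph come in mutually inverse pairs. In an \emph{$X$-labeled} graph each edge carries a letter of $X^{\pm1}$, and inverse edges carry inverse letters. The graph is \emph{folded} if edges with a common initial vertex have distinct labels. The \emph{core graph} $\Gamma(K)=\Gamma_X(K)$ of $K\le F_X$ is the smallest pointed folded graph whose reduced closed paths at the base point spell exactly the elements of $K$. The path spelling $g\in K$ is the \emph{loop} of $g$.
\end{defn}

\begin{defn}
Let $H\le K\le F_X$. We say that $H$ \emph{covers} $K$ if the morphism $\Gamma(H)\to\Gamma(K)$ is onto. The extension is \emph{algebraic} if no proper free factor of $K$ contains $H$.
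\end{defn}

The image of $\Gamma(H)$ in $\Gamma(K)$ is the union of the base point and the loops of any generating set of $H$. This gives the first two parts of the next statement.

\begin{fact}[see \cite{MVW,MV}]\label{fact:cover}
\begin{enumerate}
\item Let $H\le J\le K$. If $H$ covers $J$ and $J$ covers $K$, then $H$ covers $K$. If $H$ covers $K$, then so does $J$.
\item If $H_i$ covers $K_i$ for $i=1,2$, then $\langle H_1,H_2\rangle$ covers $\langle K_1,K_2\rangle$.
\item If $H\le K$ is algebraic, then $H$ covers $K$.
\end{enumerate}
\end{fact}

\begin{defn}[Surjectivity problem {\cite[Problem 4.1]{K1}}]\label{def:problem}
A homomorphism $\varphi\colon F_Y\to F_X$ is \emph{non-degenerate} if it kills no element of $Y$. An instance of the \emph{surjectivity problem} consists of $H\le K\le F_Y$ and a set $N$ of \emph{restrictions}, which are pairs of distinct elements of $Y^{\pm1}$. It asks whether $\varphi(H)$ covers $\varphi(K)$ for all non-degenerate $\varphi$ such that $\varphi(y)\varphi(y')^{-1}$ has no cancellation for each $\{y,y'\}\in N$.
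\end{defn}

We need three classical results. The first follows from Nielsen's theorem that an automorphism of $F_2$ which is trivial on $F_2^{\ab}$ is inner.

\begin{fact}[\cite{Ni}]\label{fact:nielsen}
If $\{w,t_0\}$ and $\{w,t\}$ are bases of a free group of rank two, then $t=w^it_0^{\pm1}w^j$ for some $i,j\in\mathbb Z$.
\end{fact}

\begin{fact}[Critical factorization theorem {\cite[Chapter 8]{Lo}}]\label{fact:cft}
A word $c$ of length at least two and least period $\pi$ has a factorization $c=c'c''$ into non-empty words with the following property. If $y$ is a non-empty word such that one of $y,c'$ is a suffix of the other, and one of $y,c''$ is a prefix of the other, then $|y|\ge\pi$.
\end{fact}

A \emph{divisibility formula} is a finite conjunction of conditions $L\ge0$ and $L\mid L'$, where $L,L'$ are integer polynomials of degree at most one.

\begin{fact}[\cite{Be,Li}]\label{fact:div}
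It is decidable whether a divisibility formula has a solution in natural numbers.
\end{fact}

\section{Subgroups of rank two}\label{sec:two}

\begin{lem}\label{lem:shape}
Let $t,x\in F_X$ generate a subgroup $K$ of rank two, and suppose that $\langle t^2x\rangle$ does not cover $K$. Then for some $g\in F_X$ the words $u=gx^{-1}g^{-1}$ and $v=gtg^{-1}$ are cyclically reduced, $uv$ has no cancellation, and $|v|<|u|$.
\end{lem}

\begin{proof}
Put $w=t^2x$, so that $\{w,t\}$ is a basis of $K$. Write $w=h\cdot w_0\cdot h^{-1}$ with $w_0$ cyclically reduced. The graph $\Gamma(h^{-1}Kh)$ is obtained from $\Gamma(K)$ by moving the base point along $h$ and then trimming some edges of this path. An edge missed by the loop of $w$ survives, and is missed by the loop of $w_0$. So we may assume that $w$ is cyclically reduced.

Now $\Gamma(K)$ has no vertex of degree one, so its proper connected subgraphs have rank at most one. Hence the image $C$ of the loop of $w$ is a circle. Since $w$ is not a proper power in $K$, its loop goes around $C$ once. There are two possibilities for the edges outside $C$:
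\begin{enumerate}
\item they form a simple path $\beta$ whose ends, which may coincide, lie on $C$;
\item they form a circle $\lambda$ disjoint from $C$ and a simple path $s$ from $C$ to $\lambda$. In this case put $\beta=s\lambda s^{-1}$.
\end{enumerate}
Joining the ends of $\beta$ to the base point inside $C$ gives an element $t_0$ such that $\{w,t_0\}$ is a basis of $K$. By Fact \ref{fact:nielsen}, after reversing $\beta$ if necessary, $t=\alpha\beta\gamma$ where $\alpha,\gamma$ are paths in $C$. Let $p,q$ be the reduced paths in $C$ homotopic to $\gamma\alpha$ and $\gamma w^{-1}\alpha$. As $x^{-1}=w^{-1}t^2$, we have
\[
\gamma t\gamma^{-1}=p\beta,\qquad \gamma x^{-1}\gamma^{-1}=q\beta p\beta .
\]

In the first case take $v=p\beta$ and $u=q\beta p\beta$. The path $\beta$ shares no edge with $p$ or $q$, and it is cyclically reduced if it is closed. So every concatenation of copies of $u$ and $v$ is a reduced path, even if $p$ or $q$ is trivial.

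In the second case let $p',q'$ be the reductions of $s^{-1}ps$ and $s^{-1}qs$. A further conjugation by $s^{-1}$ gives $v=p'\lambda$ and $u=q'\lambda p'\lambda$, and the same argument applies with $\lambda$ in place of $\beta$. In both cases $|v|<|u|$, and reduced paths have reduced labels because $\Gamma(K)$ is folded.
\end{proof}

\begin{rem}\label{rem:K}
The lemma gives a short proof of Theorem \ref{thm:K}, for all $\varphi$. The elements $t=\varphi(b)$ and $x=\varphi(aba^{-1})$ are conjugate, so their cyclic reductions have equal length. This settles the case of rank two. Otherwise $t$ and $x$ commute, hence $x=t$, and $\langle t^3\rangle$ covers $\langle t\rangle$.
\end{rem}

To pass from conjugacy to an arbitrary homological relation, we use a standard estimate with the counting quasimorphisms of Brooks \cite{Br} and Epstein--Fujiwara \cite{EF}.

\begin{lem}\label{lem:comm}
Let $u\ne1$ be cyclically reduced, let $|v|\le|u|$, and suppose that $uv$ has no cancellation. If $n\ge1$ and $u^nv$ is a product of $m\ge1$ commutators, then $n<12m$.
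\end{lem}

\begin{proof}
Let $c_u(g)$ be the largest number of disjoint occurrences of $u$ in $g$, and put $f=c_u-c_{u^{-1}}$. Then $f(g^{-1})=-f(g)$. If $gh$ has no cancellation, then $c_u(gh)-c_u(g)-c_u(h)\in\{0,1\}$, and likewise for $u^{-1}$, so $|f(gh)-f(g)-f(h)|\le1$. In general write $g=g_0\cdot\kappa$, $h=\kappa^{-1}\cdot h_0$ and $gh=g_0\cdot h_0$ to obtain $|f(gh)-f(g)-f(h)|\le3$. A product of $m$ commutators is a product of $4m$ elements whose $f$-values sum to zero. Therefore $f(u^nv)\le3(4m-1)$.

The word $u^{-1}$ does not occur in $u^n$, since $u$ is not conjugate to its inverse. So every occurrence of $u^{-1}$ in $u^nv$ ends inside $v$, and no two of them are disjoint. Hence $n-1\le f(u^nv)\le12m-3$.
\end{proof}

\begin{prop}\label{prop:word}
Let $x,z\in F_X$, where $z$ is a product of $m\ge1$ commutators, and let $n\ge12m$. Then $\langle(x^nz)^2x\rangle$ covers $\langle x,z\rangle$.
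\end{prop}

\begin{proof}
Put $t=x^nz$ and $w=t^2x$, and suppose that $\langle w\rangle$ does not cover $K=\langle x,z\rangle=\langle t,x\rangle$. In particular $K\neq1$. If $K$ has rank two, then $z=x^{-n}t$ is conjugate to $u^nv$ with $u,v$ as in Lemma \ref{lem:shape}. This contradicts Lemma \ref{lem:comm}.

Otherwise $K=\langle g\rangle$, with $x=g^i$, $z=g^j$ and $(i,j)\ne(0,0)$. Every non-trivial subgroup of a cyclic group covers it, so $w=1$, that is, $(2n+1)i+2j=0$. Thus $j$ is a non-zero multiple of $2n+1$. But $z$ is conjugate to $u^{|j|}$ for a cyclically reduced $u\ne1$, contradicting Lemma \ref{lem:comm} with $v=1$.
\end{proof}

\begin{rem}
The length of the word has to grow linearly with $m$. Indeed, suppose a primitive word $w(x,z)$ has exponent sums $p$ in $x$ and $q$ in $z$, with $|p|\le m$. The substitution $x=[a,b]^{-q}$, $z=[a,b]^p$ kills $w$ but not $\langle x,z\rangle$.
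\end{rem}

\section{The counterexamples}\label{sec:examples}

In this section we prove Theorem \ref{thm:main}. For $J\le F_Y$ let $d(J)$ be the rank of the image of $J$ in $F_Y^{\ab}$.

\begin{lem}\label{lem:lower}
If $H\le K$ is universally onto, then $d(H)=d(K)$.
\end{lem}

\begin{proof}
If $d(H)<d(K)$, some homomorphism $\varphi\colon F_Y\to\mathbb Z\le F_X$ kills $H$ but not $K$. The trivial group does not cover $\varphi(K)$.
\end{proof}

\begin{lem}\label{lem:step}
Let $J\le F_Y$ have finite rank $j>\max(d(J),1)$. Then $J$ has infinitely many free factors $H$ of rank $j-1$, with distinct images in $J^{\ab}$, such that $H\le J$ is universally onto.
\end{lem}

\begin{proof}
The kernel of $J^{\ab}\to F_Y^{\ab}$ is a non-zero direct summand. Every basis of $J^{\ab}$ lifts to a basis of $J$, so $J$ has a basis $z,x,x_3,\dots,x_j$ with $z\in[F_Y,F_Y]$. Write $z$ as a product of $m$ commutators in $F_Y$, and for $n\ge12m$ put
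\[
H_n=\langle(x^nz)^2x,\ x_3,\dots,x_j\rangle .
\]
Adding $x^nz$ to these generators gives a basis of $J$, so $H_n$ is a free factor of rank $j-1$. Its image in $J^{\ab}$ is spanned by $(2n+1)x+2z,x_3,\dots,x_j$, and so determines $n$.

For every $\varphi\colon F_Y\to F_X$ the element $\varphi(z)$ is a product of $m$ commutators. By Proposition \ref{prop:word}, $\varphi(\langle(x^nz)^2x\rangle)$ covers $\varphi(\langle x,z\rangle)$. Joining both groups with $\varphi(\langle x_3,\dots,x_j\rangle)$, we see from Fact \ref{fact:cover}(2) that $\varphi(H_n)$ covers $\varphi(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $H\le K$ is universally onto, then $H\ne1$, and $H$ has rank at least $d$ by Lemma \ref{lem:lower}. Conversely, let $\max(d,1)\le r\le k$. Starting from $K$, apply Lemma \ref{lem:step} $k-r$ times. This is possible since, by Lemma \ref{lem:lower}, the value of $d$ does not change. The result is a free factor $H$ of rank $r$, and $H\le K$ is universally onto by Fact \ref{fact:cover}(1). If $r<k$, the choices in the last step have distinct images in $K^{\ab}$, so they are not conjugate in $K$.

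(2) If $d=k$ and $H\le K$ is universally onto, then the image of $H$ in $K^{\ab}$ has rank $k$ by Lemma \ref{lem:lower}. Conversely, suppose this image has finite index. Then for every $\varphi$ the image of $\varphi(H)$ in $\varphi(K)^{\ab}$ has finite index. So $\varphi(H)$ lies in no proper free factor of $\varphi(K)$, and Fact \ref{fact:cover}(3) applies.

Finally, if $H\le K$ is universally onto and $H$ lies in a proper free factor $J$ of $K$, then $J\le K$ is universally onto by Fact \ref{fact:cover}(1). By part (1), such a $J$ exists exactly when $k>\max(d,1)$.
\end{proof}

\section{Paths in graphs with unknown labels}\label{sec:systems}

Let $G$ be an $\Omega$-labeled graph and let $\sigma\colon F_\Omega\to F_X$ be non-degenerate. As in \cite{K1}, $\F_\sigma(G)$ is the graph obtained by replacing each edge labeled $z$ with a path labeled $\sigma(z)$. We call these oriented paths \emph{arcs}, and the vertices coming from $G$ \emph{nodes}. A reduced path between nodes is a concatenation of whole arcs.

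\begin{defn}[Systems]
A \emph{system} consists of a finite set $\Omega$ of variables, a finite $\Omega$-labeled graph $G$, not necessarily connected, and a set of \emph{constraints} $(p,z,q)$ with $p,q\in V(G)$ and $z\in\Omega^{\pm1}$. Its \emph{size} is the total number of variables, vertices, oriented edges and constraints.

A \emph{solution} is a non-degenerate $\sigma\colon F_\Omega\to F_X$ such that $\F_\sigma(G)$ is folded and, for each constraint $(p,z,q)$, the word $\sigma(z)$ labels a path from $p$ to $q$ in $\F_\sigma(G)$. The words $\sigma(z)$ with $z\in\Omega^{\pm1}$ are the \emph{values} of $\sigma$.
\end{defn}

\begin{defn}[Attractor; compare \cite{KePr}]
A \emph{position} in a word is one of its ends or a point between two consecutive letters. An \emph{attractor} of $\sigma$ is a set of positions in its values with the following property: every subword of length at least two of a value has an occurrence, in some value, with one of these positions in its interior.
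\end{defn}

\begin{prop}\label{prop:short}
There is a computable function $B$ with the following property. Let $\sigma$ be a solution of a system of size at most $n$, with an attractor of at most $n$ positions, and suppose that some value is longer than $B(n)$. Then there are a solution $\sigma'$ and a subword $w_0$ of a value of $\sigma$ such that $|\sigma'(z)|\le|\sigma(z)|$ for all $z\in\Omega^{\pm1}$, with strict inequality whenever $\sigma(z)$ contains $w_0$.
\end{prop}

The proposition is the combination of Lemmas \ref{lem:powers} and \ref{lem:scale} below. For the rest of the section we fix a system of size at most $n$ and a solution $\sigma$ with an attractor of at most $n$ positions, and we put $\Delta=\F_\sigma(G)$. \emph{Bounded} means bounded by a computable function of $n$ alone.

\subsection{Paths through nodes}

Although $\Delta$ may be very large, a word which is not highly periodic can be read through its nodes in only a few ways. The argument is a variant of the classical bound on the number of disjoint interpretations of a word \cite[Chapter 8]{Lo}.

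\begin{lem}\label{lem:nodes}
Let $c$ be a reduced word with $|c|\ge2$ and least period $\pi$. At most $n(|c|/\pi+2)$ paths labeled $c$ in $\Delta$ meet a node.
\end{lem}

\begin{proof}
Let $c=c'c''$ be as in Fact \ref{fact:cft}. Given a path labeled $c$, record the arc containing the first edge of $c''$, and the distance $i$ along the arc from its beginning to this edge. These data determine the path, since $\Delta$ is folded.

Suppose two paths give the same arc and distances $i<j$, and let $y$ be the label of the arc between $i$ and $j$. Following the first path forwards shows that one of $y,c''$ is a prefix of the other. Following the second path backwards shows that one of $y,c'$ is a suffix of the other. Hence $j-i\ge\pi$.

If the path meets a node and the arc has length $L$, then $i\le|c'|$ or $L-i\le|c''|$. This leaves at most $|c|/\pi+2$ values of $i$ for each arc.
\end{proof}

\subsection{High powers}

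For ordinary word equations, high powers are shortened by solving linear equations in their exponents \cite{KP}. Here a power may wind around a cycle of unknown length, which leads to divisibility conditions.

\begin{lem}\label{lem:dickson}
Given a divisibility formula, one can compute a number $E$ such that every solution in natural numbers is coordinatewise at least as large as some solution with all entries at most $E$.
\end{lem}

\begin{proof}
Start with an empty list. By Fact \ref{fact:div} we can decide whether some solution dominates no member of the list, since this is a finite disjunction of divisibility formulas. If there is one, find one by enumeration and append it. The process stops by Dickson's lemma, and we let $E$ bound the entries of the list.
\end{proof}

\begin{lem}\label{lem:powers}
There is a computable $E=E(n)\ge3$ such that the conclusion of Proposition \ref{prop:short} holds whenever a value contains $E+1$ consecutive copies of a non-empty word $u$.
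\end{lem}

\begin{proof}
The word $u$ is cyclically reduced, and we may assume that it is not a proper power. A \emph{run} of \emph{exponent} $j\ge3$ in a word is an occurrence of $u^j$ or $u^{-j}$ which cannot be extended on either side by another copy of $u$ or $u^{-1}$, respectively. Its \emph{inner part} is obtained by dropping the first and last copies. The cyclic permutations of $u$ and of $u^{-1}$ are all distinct, so two different runs overlap in fewer than $|u|$ letters. In particular, the inner part of a run shares no letter with another run, and at most three runs come within distance $|u|$ of a given position.

Let $J$ be the set of exponents of runs in values. A run either comes within distance $|u|$ of an end of its value, or has $|u|$ more letters on each side. In the second case, the subword formed by the run and these letters occurs across a position of the attractor. This gives a run of the same exponent within distance $|u|$ of that position. Hence $|J|$ is bounded.

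Let $f\colon J\to\mathbb N$ satisfy $3\le f(j)\le j$. Define $\sigma_f$ by deleting $j-f(j)$ copies of $u^{\pm1}$ from the inner part of every run of exponent $j$ in every value. This commutes with inversion, keeps the values reduced, and preserves their first letters. So $\Delta_f=\F_{\sigma_f}(G)$ is folded. We now find conditions on $f$ which make $\sigma_f$ a solution.

A \emph{step} is the middle third of a path labeled $u^3$ in $\Delta$. It is \emph{special} if that path has a node in its interior. The least period of $u^3$ is $|u|$, so by Lemma \ref{lem:nodes} there are at most $5n$ special steps. A \emph{stretch} is the inner part of a run $u^i$ of an arc. The non-special steps are exactly the copies of $u$ which make up the stretches. Two consecutive non-special steps are consecutive copies in one stretch, because the path labeled $u^4$ around them has no interior node. Call the special steps and the stretches \emph{pieces}. Give a special step the weight $1$, and a stretch coming from a run of exponent $i$ the weight $f(i)-2$.

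Fix a constraint $(p,z,q)$ and its path in $\Delta$, which consists of whole arcs. Each run of one of these arcs lies in a run of $\sigma(z)$, and the same holds for their inner parts. Consider a run of $\sigma(z)$ of exponent $j$, read in the direction in which it spells $u^j$. Its inner part is a concatenation of whole pieces, in which no two stretches are adjacent. The path in $\Delta_f$ along the same sequence of arcs spells $\sigma(z)$ with each such inner part replaced by $W$ copies of $u^{\pm1}$, where $W$ is the total weight of its pieces.

Since $\Delta$ is folded, each piece of the inner part determines the next piece and the previous one. So the sequence of pieces consists of $e\ge0$ turns around a closed sequence, followed by a remainder, where neither the closed sequence nor the remainder repeats a piece. Each of the two has at most $10n+1$ pieces. Let $L(f)$ and $R(f)$ be their weights, and impose the condition
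\begin{equation}\label{eq:cond}
\begin{cases}
f(j)-2=R(f) & \text{if } e=0,\\
f(j)-2-R(f)\text{ is a non-negative multiple of }L(f) & \text{if } e>0.
\end{cases}
\end{equation}
Suppose \eqref{eq:cond} holds for all runs of $\sigma(z)$. By changing the number of turns separately in each run, we obtain a path from $p$ to $q$ in $\Delta_f$ labeled $\sigma_f(z)$.

The conditions \eqref{eq:cond}, for all constraints and all runs, involve boundedly many unknowns $f(j)$ and have bounded coefficients. After repetitions are removed, their conjunction with the inequalities $f(j)\ge3$ therefore belongs to a finite list of divisibility formulas computable from $n$. Let $E\ge3$ bound the numbers given by Lemma \ref{lem:dickson} for this list. The identity function satisfies the conditions, hence so does some $f$ with $f(j)\le\min(j,E)$ for all $j$. Take $\sigma'=\sigma_f$ and $w_0=u^{E+1}$.
\end{proof}

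\subsection{Change of scale}

In the absence of high powers we cut the values into blocks of roughly equal length, using a variant of Plandowski's factorizations \cite{Pl,DGH}. We then find two scales at which the blocks behave in the same way, and replace the large blocks by the small ones.

\begin{lem}\label{lem:scale}
Suppose that no value contains $E+1$ consecutive copies of a non-empty word. There is a computable $B(n)$ such that the conclusion of Proposition \ref{prop:short} holds whenever some value is longer than $B(n)$.
\end{lem}

\begin{proof}
By hypothesis, every non-empty subword $c$ of a value has least period greater than $|c|/(E+1)$.

\emph{Marks.} For an integer $\ell\ge1$, let $M_\ell$ consist of the subwords of length $2\ell$ which are centered at distance $0$, $\ell$ or $2\ell$ from a position of the attractor, together with their inverses. Then $|M_\ell|\le10n$. A \emph{mark} of a word is the center of an occurrence in it of a member of $M_\ell$. Marks have two properties:
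\begin{enumerate}
\item[(a)] Every subword of length $3\ell$ of a value has a mark. Indeed, it occurs across a position of the attractor, and its middle third then contains a position at distance $0$, $\ell$ or $2\ell$ from that one.
\item[(b)] A subword of length $L\ge\ell$ of a value has at most $CL/\ell$ marks, where $C=10n(E+2)$. Indeed, the centers of two occurrences of the same member of $M_\ell$ are more than $2\ell/(E+1)$ apart.
\end{enumerate}

\emph{Blocks.} Call $\ell$ \emph{clean} if every value is either \emph{short}, of length less than $\ell$, or \emph{long}, of length at least $6\ell$. We use the same adjectives for variables and arcs. Let $\ell$ be clean. By (a), a long value $w$ has at least two marks, and consecutive marks are at most $2\ell$ apart. The part $\head_\ell(w)$ before the first mark and the part $\tail_\ell(w)$ after the last mark have lengths between $\ell$ and $2\ell$.

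A \emph{block} of $w$ is a subword which begins $\ell$ letters before a mark and ends $\ell$ letters after the next mark. Its \emph{body} is the part between these two marks. Let $[w]_\ell$ be the sequence of blocks of $w$. Extending $\body$ to sequences by concatenation, we have
\[
w=\head_\ell(w)\cdot\body([w]_\ell)\cdot\tail_\ell(w).
\]
Regard blocks as words. The inverse of a block is a block. An occurrence of a block in a value is determined by its first mark, since its other mark is the next mark of the value. Every block occurs across a position of the attractor and has length at most $4\ell$. So by (b) the number of distinct blocks is bounded.

\emph{A finite graph.} The \emph{middle} of a long arc is the part between its first and last marks. Let $\Delta_\ell^\circ$ be $\Delta$ with the interiors of all middles removed. Consider a constraint $(p,z,q)$ and its path. If $z$ is short, the path uses only short arcs and lies in $\Delta^\circ_\ell$.

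Suppose that $z$ is long. Whenever the path crosses a long arc, the marks of $\sigma(z)$ on the middle of that arc are exactly the marks of the arc. Hence the head and the tail of $\sigma(z)$ run in $\Delta^\circ_\ell$. The rest of the path is a concatenation of whole middles and of bodies of blocks, where these bodies lie in $\Delta^\circ_\ell$. Call the subpaths labeled by these latter blocks \emph{links}. Every link meets a node: otherwise it would lie inside an arc, and its body would lie in the middle of that arc. By Lemma \ref{lem:nodes}, each block labels at most $n(E+3)$ distinct links.

Define a directed graph $A_\ell$ as follows. Each oriented middle gives an edge joining its ends, labeled by the corresponding edge of $G$. Each distinct link gives an edge joining the ends of its body, labeled by its block. The vertices of $A_\ell$ are the vertices of $\Delta$ incident to these edges. For each constraint with a long variable, distinguish the vertex where the head ends and the vertex where the tail begins. The graph $A_\ell$ has bounded size. The path of the constraint gives a path in $A_\ell$ between its distinguished vertices. This path spells $[\sigma(z)]_\ell$, if the edge coming from an arc labeled $w$ is read as $[w]_\ell$.

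\emph{Types.} The \emph{type} of a clean $\ell$ consists of
\begin{enumerate}
\item the set of long variables;
\item the set of blocks, with its inversion and with the set of ordered pairs of blocks which are consecutive in some value;
\item the first and last blocks of $\sigma(z)$, for each long $z\in\Omega^{\pm1}$;
\item the graph $A_\ell$, with its labels and the distinguished vertices of each constraint.
\end{enumerate}
These data are taken up to renaming the blocks and the vertices of $A_\ell$. The number of types is at most a computable $Q=Q(n)$.

Put $D=2C+2$ and $B(n)=6D^{n+Q}$. Since $D\ge6$, each variable prevents at most one of $1,D,\dots,D^{n+Q}$ from being clean. So two of these numbers, $\ell<\ell'$, are clean and have the same type. Let $\theta$ be the corresponding bijection from blocks at scale $\ell'$ to blocks at scale $\ell$.

\emph{The new solution.} Put $\sigma'(z)=\sigma(z)$ for short $z$, and for long $z$ put
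\[
\sigma'(z)=\head_\ell(\sigma(z))\;\body\bigl(\theta[\sigma(z)]_{\ell'}\bigr)\;\tail_\ell(\sigma(z)).
\]
This is compatible with inversion. By items 2 and 3 of the type, any two adjacent factors (head, bodies, tail) on the right are adjacent in some value of $\sigma$, so $\sigma'(z)$ is reduced. First letters are unchanged, so $\Delta'=\F_{\sigma'}(G)$ is folded. It consists of $\Delta^\circ_\ell$ and new middles, where an arc formerly labeled $w$ now has a middle labeled $\body(\theta[w]_{\ell'})$.

Constraints with short variables still hold, as their paths lie in $\Delta^\circ_\ell$. Let $(p,z,q)$ be a constraint with $z$ long. Transfer its path in $A_{\ell'}$ to $A_\ell$, and realize the result in $\Delta'$ by bodies of links and new middles. This gives a path labeled $\body(\theta[\sigma(z)]_{\ell'})$ between the distinguished vertices of the constraint in $A_\ell$. Attaching the head and the tail at scale $\ell$, which run in $\Delta^\circ_\ell$, we get a path from $p$ to $q$ labeled $\sigma'(z)$. Thus $\sigma'$ is a solution.

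Finally, for long $z$ we have $|\sigma(z)|\ge6\ell'$, so (b) gives
\[
|\sigma'(z)|\le4\ell+2\ell\,\frac{C|\sigma(z)|}{\ell'}\le(2C+1)\frac{\ell}{\ell'}\,|\sigma(z)|<|\sigma(z)|.
\]
We take for $w_0$ any value longer than $B(n)$.
\end{proof}

\section{Deciding surjectivity}\label{sec:decide}

Let $S\subseteq T$ be finite subsets of $F_Y$, and put $H=\langle S\rangle$ and $K=\langle T\rangle$. Call $\varphi\colon F_Y\to F_X$ \emph{bad} if $\varphi(H)$ does not cover $\varphi(K)$.

\begin{thm}\label{thm:bound}
From $Y$ and $T$ one can compute a number $B$ with the following property. For every bad $\varphi$ there is a bad $\psi$ such that, for all $y,y'\in Y^{\pm1}$,
\begin{enumerate}
\item $|\psi(y)|\le B$;
\item $\psi(y)=1$ if and only if $\varphi(y)=1$;
\item if $\varphi(y)\varphi(y')$ has no cancellation, then neither has $\psi(y)\psi(y')$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:decide} follows. Up to renaming letters, only finitely many homomorphisms satisfy (1), and each can be tested by folding. By (2) and (3), if $\varphi$ is non-degenerate and respects a set of restrictions, then so does $\psi$.

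To prove Theorem \ref{thm:bound}, we first record the cancellations of a bad $\varphi$ by equations. Let $P\subseteq F_Y$ consist of all subwords of elements of $T$ and all words of length at most two. Whenever $g,h,gh\in P$, write
\[
\varphi(g)=\alpha\cdot\kappa,\qquad\varphi(h)=\kappa^{-1}\cdot\beta,\qquad\varphi(gh)=\alpha\cdot\beta .
\]
Introduce a variable $z_g$ for each $\varphi(g)$ with $g\in P$, and three variables for $\alpha,\beta,\kappa$ for each pair $(g,h)$. Erase the variables which stand for the empty word. We obtain equations of the forms $z=z'\cdot z''$ and $z=z'$, to which we add their inverses.

Let $\sigma$ be any solution of these equations in non-empty reduced words, and give the erased variables the value $1$. Then $\sigma(z_{gh})=\sigma(z_g)\sigma(z_h)$ in $F_X$ whenever $g,h,gh\in P$. So there is a homomorphism $\psi_\sigma$ with $\psi_\sigma(g)=\sigma(z_g)$ for all $g\in P$, and it satisfies (2) and (3). Call $\sigma$ \emph{bad} if $\psi_\sigma$ is bad, and \emph{minimal} if it is bad and the total length of its values is least among bad solutions. The \emph{junction} of an equation $z=z'\cdot z''$ is the position in $\sigma(z)$ between $\sigma(z')$ and $\sigma(z'')$. The next claim adapts a lemma of Plandowski and Rytter \cite{PR}.

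\begin{claim}\label{claim:attr}
The junctions form an attractor of some minimal solution.
\end{claim}

\begin{proof}
Let $\sigma$ be minimal. Each equation matches the occurrences of letters on its two sides. This generates an equivalence relation on the occurrences of letters in the words $\sigma(z)$, which is compatible with inversion. Equivalent occurrences carry the same letter, so no class is its own inverse. Give each pair of inverse classes its own pair of inverse letters. The result is a solution $\tilde\sigma$ with the same lengths, which maps letter by letter to $\sigma$.

The graph $\Gamma(\psi_{\tilde\sigma}(K))$ is obtained by folding a wedge of loops labeled $\psi_{\tilde\sigma}(g)$, $g\in T$. This wedge maps to the folded graph $\Gamma(\psi_\sigma(K))$, compatibly with the map of letters. So there is a graph map $\Gamma(\psi_{\tilde\sigma}(K))\to\Gamma(\psi_\sigma(K))$ which carries the loop belonging to each $g\in T$ onto the corresponding loop. If the loops from $S$ contained all edges of the loops from $T$ in the first graph, they would do so in the second. Hence $\tilde\sigma$ is bad, and we may assume that $\sigma=\tilde\sigma$.

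Suppose a subword $c$ of a value, beginning with the letters $a,b$, has no occurrence with a junction in its interior. Then the equations match occurrences of $c$ with whole occurrences of $c$. So the first letters of the occurrences of $c$ form a union of classes, and thus account for all occurrences of $a$. The same holds for the second letters and $b$. Therefore, in every value, each $a$ is followed by $b$ and each $b$ is preceded by $a$. In particular $b\ne a^{\pm1}$.

Delete all letters $b^{\pm1}$ from the values, and call the result $\sigma'$. The substitution $a\mapsto ab$ recovers $\sigma$ from $\sigma'$ letter for letter, so the values of $\sigma'$ are non-empty and reduced, and $\sigma'$ is a solution. The graph $\Gamma(\psi_\sigma(K))$, with its loops from $T$, is obtained from $\Gamma(\psi_{\sigma'}(K))$ by subdividing the $a$-edges. So $\sigma'$ is bad, contradicting minimality.
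\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Take $\sigma$ as in Claim \ref{claim:attr}, and put $\psi=\psi_\sigma$ and $\Gamma=\Gamma(\psi(K))$. Choose an edge $e$ of $\Gamma$ which no loop from $S$ crosses in either direction. After orienting $e$ suitably, the loop of $\psi(g_0)$ has the form $\rho\,e\,\rho'$ for some $g_0\in T$.

Declare the base point, the ends of $e$ and the vertices of degree at least three to be nodes. Since $\Gamma$ has rank at most $|T|$, the number of resulting arcs is bounded in terms of $|T|$. Introduce a new variable for each pair of inverse arcs, with the label of the arc as its value. This gives a graph $G_1$ with $\F_\sigma(G_1)=\Gamma$, in which $e$ is an edge. Let $G_2$ be a disjoint copy of $G_1$, with the same labels, from which $e$ and its inverse are removed. Introduce also variables for the labels of $\rho$, $e\rho'$ and $\rho'$, with two equations expressing the factorizations $\rho\cdot(e\rho')$ of $z_{g_0}$ and $e\cdot\rho'$ of $e\rho'$. As before, variables for empty words are omitted.

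Form a system whose graph is the disjoint union of $G_1$, $G_2$ and one segment for each equation, with the following constraints:
\begin{enumerate}
\item For an equation $z=z'\cdot z''$, the segment has two edges labeled $z',z''$, and $z$ leads from its first vertex to its last. For $z=z'$ we use a segment with one edge.
\item For $g\in T$, the variable $z_g$ leads from the base point of $G_1$ to itself. For $g\in S$, it also does so in $G_2$.
\item The variable of $\rho$ leads from the base point of $G_1$ to the initial vertex of $e$.
\end{enumerate}
The extended $\sigma$ solves this system. Every arc of $\Gamma$ lies on a loop from $T$ or its inverse, so the new values are subwords of the old ones, and the original junctions still form an attractor. Their number and the size of the system are at most some $n$ computable from $Y$ and $T$.

Every solution $\sigma'$ of the system restricts to a bad solution of the original equations. Indeed, the only reduced path between the ends of a segment is the segment itself, so the first group of constraints enforces the equations. By the second group, $\Gamma(\psi_{\sigma'}(K))$ maps to the folded graph $\F_{\sigma'}(G_1)$, and the images of the loops from $S$ avoid the arc of $e$. By the third constraint and the two added equations, the image of the loop of $\psi_{\sigma'}(g_0)$ crosses that arc.

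Suppose that some value of $\sigma$ is longer than $B(n)$, and apply Proposition \ref{prop:short}. The word $w_0$ is a subword of an old value. So we obtain a bad solution in which no old value is longer and at least one is shorter, contradicting minimality. Hence $B=B(n)$ satisfies (1).
\end{proof}

\begin{rem}
Some theory of equations is unavoidable in Theorem \ref{thm:decide}. Given a finite set $R\subseteq F_Y$ and $g\in F_Y$, put $H=\langle R\cup gRg^{-1}\rangle$ and $K=\langle H,g\rangle$. If $\varphi(r)\neq1$ for some $r\in R$, then a free factor of $\varphi(K)$ which contains $\varphi(H)$ also contains $\varphi(g)$, because free factors are malnormal. In this case $\varphi(H)\le\varphi(K)$ is algebraic and $\varphi$ is not bad. It follows that the bad homomorphisms are exactly the solutions of
\[
r=1\quad(r\in R),\qquad g\ne1 .
\]
Thus Theorem \ref{thm:decide} contains the decidability of coefficient-free systems of this kind in free groups, which is due to Makanin \cite{Ma}.
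\end{rem}

The following questions remain.
\begin{enumerate}
\item When $K^{\ab}\to F_Y^{\ab}$ is not injective, can the subgroups $H$ for which $H\le K$ is universally onto be described in terms of equations over free groups?
\item If $K\le[F_Y,F_Y]$, does a random primitive element $w$ of $K$ give a universally onto extension $\langle w\rangle\le K$?
\item Our bound $B$ is computable, but we give no estimate for its growth. What is the complexity of the surjectivity problem?
\end{enumerate}

\end{document}
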